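\documentclass[a4paper,oneside,10pt]{amsproc}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{mainresult}{Main result}
\newtheorem*{cone*}{Cone covering property}
\theoremstyle{definition}
\newtheorem*{def*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\,\textup{d}}
\newcommand{\Dt}{\,\frac{\textup{d} t}{t}}
\newcommand{\Ds}{\,\frac{\textup{d} s}{s}}
\newcommand{\Aa}{\mathscr{A}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\Ff}{\mathscr{F}}
\newcommand{\Kk}{\mathscr{K}}
\newcommand{\Mm}{\mathscr{M}}
\newcommand{\Ss}{\mathscr{S}}
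\newcommand{\ran}{\textsf{R}}
\newcommand{\dom}{\textsf{D}}

\title[Tent spaces without the cone covering property]{Vector-valued tent spaces and Hardy spaces without the cone covering property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Banach spaces $X$ for which the tent spaces $T^p(X)$ form a complex interpolation scale over every doubling metric measure space. They are the spaces in which Stein's inequality holds for adapted sequences, a class that contains the UMD spaces and $L^1$. The scale covers all $0<p\leq\infty$, and the same condition characterizes the atomic decomposition of $T^1(X)$. Over spaces with the cone covering property no condition on $X$ is needed. As an application we obtain interpolation, a bounded $H^\infty$-functional calculus and an atomic characterization for the Hardy space $H^1_L(X)$ of a non-negative self-adjoint operator with off-diagonal estimates on any doubling space.
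\end{abstract}

\maketitle

\section{Introduction}

The tent spaces of Coifman, Meyer and Stein \cite{CMS} are the standard device for constructing Hardy spaces adapted to an operator \cite{AMR,HLMMY}. For scalar functions their theory requires nothing of the underlying space beyond a doubling measure \cite{AMENTA,RUSS}.

For functions with values in a Banach space $X$, square integrals over cones are replaced by Gaussian norms, and the scalar arguments based on Fubini's theorem break down. Hyt\"onen, van Neerven and Portal \cite{HVNP} treated the range $1<p<\infty$ for UMD spaces on $\R^n$ by the embedding method of \cite{HTV}. Kemppainen reached the endpoints in \cite{K14,K16}. He proved that the spaces $T^p(X)$, $1\leq p\leq\infty$, interpolate if $X$ has UMD \emph{and} the metric space has the \emph{cone covering property} \cite[Corollary 7]{K16}. For the couple $(T^1(X),T^r(X))$ he needed only type $r>1$ in place of UMD \cite[Theorem 6]{K16}. The cone covering property holds on $\R^n$ and on complete manifolds of non-negative sectional curvature \cite{K14,AK}. It is named in \cite{K16} as a limitation of the theory, and to our knowledge it has not been removed since. (The tent spaces in \cite{HXZ} integrate the norm of $X$ over cones and are different objects.)

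Our first result (Theorems \ref{atomic} and \ref{interpolation}) shows that either of the two hypotheses suffices by itself. Moreover, UMD can be weakened to the \emph{adapted Stein property} of Section \ref{prelim}, which holds also in $L^1$.

\begin{mainresult}
Let $M$ be a complete doubling metric measure space. If $X$ has the adapted Stein property, or if $M$ has the cone covering property, then the spaces $T^p(X)$, $0<p\leq\infty$, form a complex interpolation scale, and for $p\leq 1$ they admit atomic decompositions.
\end{mainresult}

One would like to drop both hypotheses at once. This is impossible, and the condition on $X$ is exactly the right one (Theorem \ref{necessity}).

\begin{mainresult}
There is a compact Ahlfors regular space over which both interpolation and atomic decomposition fail for every $X$ that lacks the adapted Stein property.
\end{mainresult}

Some uniformly convex spaces of type $2$ lack the property (Appendix A). Hence \cite[Theorem 6]{K16} is false without the cone covering property, although its assumption on type is superfluous.

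We then turn to a non-negative self-adjoint operator $L$ with off-diagonal estimates (Theorems \ref{hardy}, \ref{hardyatoms} and \ref{hardynecessity}).

\begin{mainresult}
Let $X$ have the adapted Stein property. Over every complete doubling space, the Hardy spaces $H^p_L(X)$, $1\leq p<\infty$, do not depend on the (sufficiently large) order of the square function defining them, they interpolate, and they carry a bounded $H^\infty$-functional calculus. The space $H^1_L(X)$ is characterized by atoms. Independence of the order, for all $M$ and $L$, in turn implies the adapted Stein property.
\end{mainresult}

This applies, for example, to complete manifolds of non-negative Ricci curvature and to sub-Laplacians on stratified groups. The atomic characterization includes the statement that $L$-atoms of large enough order belong to $H^1_L(X)$, which was left open in \cite[Section 4.2]{K16}.

The positive results rest on one truncation estimate (Lemma \ref{truncation}). It replaces the pointwise bound of \cite[Lemma 2]{K16} by an $L^q$-bound, which we obtain by comparing cones with dyadic cones. For the converse we perturb the metric of the Cantor set so that a set of small measure is seen by more balls than its complement.

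We do not describe all pairs $(M,X)$ for which the tent spaces interpolate, and we do not treat non-self-adjoint operators. Nor do we decide whether the functional calculus alone, for a fixed order, forces the adapted Stein property.

\section{Preliminaries}\label{prelim}

\subsection*{Notation}
Banach spaces are complex and non-zero. We write $\gamma_j$ for independent standard complex Gaussian variables and $\varepsilon_j$ for independent Rademacher variables, with expectation $\E$. The symbols $\lesssim$ and $\eqsim$ hide constants that may depend on the spaces and exponents involved. The norm of $L^p$ is $\|\cdot\|_p$.

\subsection*{$\gamma$-radonifying operators}
We refer to \cite[Chapter 9]{HNVW2} for the space $\gamma(L^2(\Omega),X)$ over a $\sigma$-finite measure space, and write $\|\cdot\|_\gamma$ for its norm. A bounded function on $\Omega$ is identified with the corresponding multiplication operator. The following facts will be used without comment.
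\begin{itemize}
\item We have $\|um\|_\gamma\leq\|m\|_\infty\|u\|_\gamma$. In particular, $S\mapsto\|u1_S\|_\gamma$ is monotone and subadditive, and unimodular multipliers preserve the norm.
\item If $m_k\to m$ boundedly and almost everywhere, then $um_k\to um$ in $\gamma(L^2(\Omega),X)$.
\item For real orthonormal $h_i$ we have $\E\|\sum_i\gamma_i\,uh_i\|^2\leq\|u\|_\gamma^2$, with equality if $u=\sum_i h_i\otimes\xi_i$.
\item For $1\leq p<\infty$, the space $\gamma(L^2(\Omega),X)$ is isomorphic to a subspace of an $X$-valued $L^p$-space.
\end{itemize}

\subsection*{The adapted Stein property}

\begin{def*}
A Banach space $X$ has the \emph{adapted Stein property} if the inequality
\begin{equation}\label{stein}
\E\Big\|\sum_{j=1}^\ell\varepsilon_j\,\E(f_j|\Ff_{j-1})\Big\|_{L^p(X)}^p\lesssim\E\Big\|\sum_{j=1}^\ell\varepsilon_jf_j\Big\|_{L^p(X)}^p
\end{equation}
holds for $p=2$, uniformly over all filtrations $(\Ff_j)_{j=0}^\ell$ of finite probability spaces and all $X$-valued functions $f_j$ such that $f_j$ is $\Ff_j$-measurable.
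\end{def*}

Without the measurability requirement this is Bourgain's vector-valued Stein inequality, valid in every UMD space \cite{BOURGAIN86}, \cite[Theorem 4.2.23]{HNVW1}. That inequality has recently been studied as a Banach space property by van Neerven, and it forces superreflexivity \cite{JVN1,JVN2}. For scalars and $p=1$, \eqref{stein} is the inequality of L\'epingle and Yor \cite{LEPINGLE}.

We shall test the property on the Cantor set $\Sigma=\{0,1\}^{\mathbb N}$ with its uniform measure $|\cdot|$. A \emph{cylinder} $I$ of generation $j\geq0$ is obtained by fixing the first $j$ digits. Its halves $I_-$ and $I_+$ are obtained by setting the next digit to $0$ and $1$. Let $\xi=(\xi_I)$ be vectors in $X$ indexed by the cylinders of generation less than $\ell$. For a collection $\mathscr J$ of these cylinders put $[\mathscr J]=(\E\|\sum_{I\in\mathscr J}\gamma_I\xi_I\|^2)^{1/2}$, and define
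\[
F_\xi(x)=[\{I:x\in I\}],\qquad G_\xi(x)=[\{I:x\in I_-\}].
\]
Let $\kappa_p(\ell)\in[1,\infty)$ be the best constant in $\|F_\xi\|_p\leq\kappa_p(\ell)\|G_\xi\|_p$. The next lemma is an instance of Burkholder's good-$\lambda$ method \cite{BURKHOLDER}.

\begin{lemma}\label{extrapolation}
For $0<p,q<\infty$ we have $\kappa_q(\ell)\lesssim\kappa_p(\ell)$, uniformly in $\ell$.
\begin{proof}
Write $F=F_\xi$ and $G=G_\xi$, and put
\[
g(I)=[\{J:J_-\supset I_-\}],\qquad G^*(x)=\max_{I\ni x}g(I).
\]
Since $G\geq g(I)$ on $I_-$, we have $|\{G^*>\lambda\}|\leq2|\{G>\lambda\}|$.

Let $\lambda,\eta>0$. The set $\{F>\lambda\}$ is the disjoint union of the maximal cylinders $J$ with $[\{I:I\supset J\}]>\lambda$. Fix one of them. Set $\xi'_I=\xi_I$ if $I\subset J$ and $g(I)\leq\eta\lambda$, and $\xi'_I=0$ otherwise. Considering the smallest $I$ with $x\in I_-$ and $\xi'_I\neq0$, we see that $G_{\xi'}\leq\eta\lambda1_J$. If $x\in J$, $F(x)>2\lambda$ and $G^*(x)\leq\eta\lambda$, then $F_{\xi'}(x)>\lambda$ by the maximality of $J$. Chebyshev's inequality and summation over $J$ give
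\[
|\{F>2\lambda,\ G^*\leq\eta\lambda\}|\leq(\eta\kappa_p(\ell))^p\,|\{F>\lambda\}|.
\]
Choose $\eta$ with $(\eta\kappa_p(\ell))^p=2^{-q-1}$ and integrate against $q\lambda^{q-1}\D\lambda$. This yields $2^{-q-1}\|F\|_q^q\leq2\eta^{-q}\|G\|_q^q$.
\end{proof}
\end{lemma}

The proof of the following proposition borrows the swapping trick from the theory of tangent sequences \cite{MCCONNELL}. The reduction to dyadic filtrations goes back to Maurey; see \cite[Theorem 3.1]{JVN1} for the case of the full Stein inequality.

\begin{prop}\label{equivalence}
The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $X$ has the adapted Stein property;
\item $\sup_\ell\kappa_p(\ell)<\infty$ for some, and then for every, $0<p<\infty$;
\item the inequality \eqref{stein} holds for every $1\leq p<\infty$.
\end{enumerate}
\begin{proof}
For fixed $x$, the sums defining $F_\xi$ and $G_\xi$ involve at most one cylinder of each generation. By Lemma \ref{extrapolation} and the Khintchine--Kahane inequality, (ii) therefore says that for some, or every, $1\leq p<\infty$,
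\begin{equation}\label{dyadic}
\E\Big\|\sum_j\gamma_jv_j\Big\|_{L^p(\Sigma;X)}^p\lesssim\E\Big\|\sum_j\gamma_j1_{\{x_j=0\}}v_j\Big\|_{L^p(\Sigma;X)}^p
\end{equation}
whenever $v_j$ depends only on the digits $x_1,\dots,x_{j-1}$. To see that (i) implies (ii), freeze the $\gamma_j$ and apply \eqref{stein} to $f_j=2\gamma_j1_{\{x_j=0\}}v_j$. Clearly (iii) implies (i).

Assume (ii). We first check that $X$ has finite cotype. Otherwise, by the Maurey--Pisier theorem, $X$ contains the spaces $\ell^\infty_{2^\ell}$ uniformly. Regard $\ell^\infty_{2^\ell}$ as the space of functions of the first $\ell$ digits and take $\xi_I=1_{I_+}$. The sets $I_+$ with $x\in I_-$ are disjoint, so
\[
G_\xi^2\leq\E\max_{j\leq\ell}|\gamma_j|^2\lesssim\log(2\ell).
\]
Evaluation at $x$ gives $F_\xi(x)^2\geq\#\{I:x\in I_+\}$, so $\|F_\xi\|_2^2\geq\ell/2$. This contradicts (ii). Gaussian and Rademacher sums in $X$ are thus comparable \cite[Chapter 7]{HNVW2}, and \eqref{dyadic} holds with $\varepsilon_j$ in place of $\gamma_j$.

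Let now $(f_j)$ be adapted to a finite filtration. Both sides of \eqref{stein} depend continuously on the transition probabilities between atoms, so we may assume that these are multiples of $2^{-m}$. The filtration can then be simulated by independent uniform blocks $\omega_0,\omega_1,\ldots\in\{0,1\}^m$. In this model $f_j=f_j(\omega_0,\dots,\omega_j)$, and $\E(f_j|\Ff_{j-1})$ is the average of $f_j$ over $\omega_j$.

Cut the digits of $x\in\Sigma$ into consecutive groups $a_0,b_0,s_0,a_1,b_1,s_1,\dots$, where $a_j,b_j$ are blocks of length $m$ and $s_j$ is a single digit. Put $\omega_j=a_j$ if $s_j=0$ and $\omega_j=b_j$ if $s_j=1$. These blocks are independent and uniform. The function
\[
v_j=f_j(\omega_0,\dots,\omega_{j-1},a_j)
\]
is determined by the digits preceding $s_j$, and it equals $f_j$ where $s_j=0$. By \eqref{dyadic} and the contraction principle,
\[
\E\Big\|\sum_j\varepsilon_jv_j\Big\|_{L^p(X)}^p\lesssim\E\Big\|\sum_j\varepsilon_j1_{\{s_j=0\}}f_j\Big\|_{L^p(X)}^p\leq\E\Big\|\sum_j\varepsilon_jf_j\Big\|_{L^p(X)}^p.
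\]
The conditional expectation of $v_j$ given all the $\omega_i$ is $\frac12f_j+\frac12\E(f_j|\Ff_{j-1})$. Since conditional expectations are contractive, \eqref{stein} follows.
\end{proof}
\end{prop}

\begin{remark}
By (iii) and Fubini's theorem, the property passes from $X$ to $L^p(X)$ for every $1\leq p<\infty$, and hence to $\gamma(L^2(\Omega),X)$. In particular, $L^1(X)$ has it whenever $X$ has UMD.
\end{remark}

\section{Tent spaces}

Let $(M,d,\mu)$ be a complete metric measure space in which balls have finite positive measure and $\mu(\alpha B)\lesssim\alpha^n\mu(B)$ for $\alpha\geq1$, with a fixed $n>0$. Balls are open, $r_B$ is the radius of $B$, and $V(y,t)=\mu(B(y,t))$. The uncentred Hardy--Littlewood maximal operator is denoted by $\Mm$.

\subsection*{Definition and basic properties}
We use the definitions of \cite{K16}. The space $M^+=M\times(0,\infty)$ carries the measure $\frac{\textup{d}\mu(y)\D t}{tV(y,t)}$. Cones, truncated cones and tents are given by
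\begin{gather*}
\Gamma_\alpha(x)=\{(y,t):d(x,y)<\alpha t\},\qquad\Gamma(x)=\Gamma_1(x),\qquad\Gamma^r(x)=\Gamma(x)\cap\{t<r\},\\
T(O)=\{(y,t):B(y,t)\subset O\},\qquad\widehat B=T(B)\cap\{t<r_B\}.
\end{gather*}
For a linear operator $u:L^2_c(M^+)\to X$ put $\Aa_\alpha u(x)=\|u1_{\Gamma_\alpha(x)}\|_\gamma$, $\Aa=\Aa_1$ and $\Aa^ru(x)=\|u1_{\Gamma^r(x)}\|_\gamma$. Note that $\Aa(u1_{T(O)})$ vanishes outside $O$.

\begin{def*}
For $0<p<\infty$, the space $T^p(X)$ consists of the operators $u$ for which $x\mapsto u1_{\Gamma(x)}$ is strongly measurable with values in $\gamma(L^2(M^+),X)$ and $\|u\|_{T^p(X)}=\|\Aa u\|_p<\infty$. The space $T^\infty(X)$ is defined likewise, with truncated cones and the norm
\[
\|u\|_{T^\infty(X)}=\sup_B\Big(\fint_B(\Aa^{r_B}u)^2\D\mu\Big)^{1/2}.
\]
\end{def*}

Let $\Kk$ be the space of those $u\in\gamma(L^2(M^+),X)$ that satisfy $u=u1_K$ for some compact $K\subset M^+$. For $u\in\Kk$ the function $\Aa u$ is bounded and has bounded support. It is also continuous, because $\{t=d(x,y)\}$ is a null set in $M^+$.

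The spaces $T^p(X)$ are complete, and $\|u1_K\|_\gamma\lesssim_K\|u\|_{T^p(X)}$ for compact $K$. In particular they embed into a common Hausdorff space. If $p<\infty$, then $u1_K\to u$ in $T^p(X)$ as $K$ exhausts $M^+$, and both $\Kk$ and $L^2_c(M^+)\otimes X$ are dense. These facts are proved for $1\leq p<\infty$ in \cite[Appendix A]{K16}, and the same arguments apply to the other exponents.

\subsection*{Change of aperture}
By \cite[Theorems 2.2 and 4.1]{HK} there are constants $0<\delta<1$ and $0<c_0<C_0$, and finitely many dyadic systems $\Dd^b=(\Dd^b_j)_{j\in\Z}$, with the following properties.
\begin{itemize}
\item Each $\Dd^b_j$ is a Borel partition of $M$ that refines $\Dd^b_{j-1}$.
\item Each $P\in\Dd^b_j$ contains a ball of radius $c_0\delta^j$ and has diameter at most $C_0\delta^j$.
\item Each ball of radius at most $c_0\delta^j$ lies in a cube of $\Dd^b_j$ for some $b$.
\end{itemize}
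Cubes are regarded as labelled by their generation $j$. For $P\in\Dd_j^b$ let $W_P=P\times(C_0\delta^j,C_0\delta^{j-1}]$. For each $b$ these sets partition $M^+$, and there is a $c_1\in(0,1)$ such that
\begin{equation}\label{whitney}
P\subset B(y,t)\quad\text{and}\quad\mu(P)\geq c_1V(y,t)\qquad\text{whenever }(y,t)\in W_P.
\end{equation}
Define the dyadic area functions by
\[
\Ss_bu(x)=\Big\|\sum_{P\in\Dd^b,\ x\in P}u1_{W_P}\Big\|_\gamma,\qquad u\in\Kk.
\]
By \eqref{whitney} we have $\Ss_bu\leq\Aa u$. The separation of scales in the next proof is taken from \cite[Section 3]{HVNP}.

\begin{theorem}\label{aperture}
Suppose that $X$ has the adapted Stein property. For $1\leq p<\infty$, $\alpha\geq1$ and $u\in\Kk$,
\[
\|\Aa_\alpha u\|_p\lesssim\alpha^n(1+\log\alpha)\sum_b\|\Ss_bu\|_p\lesssim\alpha^n(1+\log\alpha)\|\Aa u\|_p.
\]
\begin{proof}
Let $m$ be the least positive integer with $\alpha C_0\delta^{-1}\leq c_0\delta^{-m}$, so that $\delta^{-m}\eqsim\alpha$. Let $P'$ denote the ancestor of $P$ that is $m$ generations older. Then $\mu(P')\lesssim\alpha^n\mu(P)$.

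If $C_0\delta^j<t\leq C_0\delta^{j-1}$, then $B(y,\alpha t)$ lies in a cube of some $\Dd^b_{j-m}$. This cube is $P'$, where $P\in\Dd^b_j$ contains $y$. Consequently,
\[
\Aa_\alpha u(x)\leq\sum_b\sum_{c=0}^{m-1}\Big\|\sum_{j\equiv c\ (\mathrm{mod}\ m)}\ \sum_{P\in\Dd^b_j}1_{P'}(x)\,u1_{W_P}\Big\|_\gamma.
\]
Fix $b$ and $c$. For $j\equiv c$ consider the $\gamma(L^2(M^+),X)$-valued functions
\[
f_j=\sum_{P\in\Dd^b_j}1_P\otimes u1_{W_P},\qquad
e_j=\E(f_j|\sigma(\Dd^b_{j-m}))=\sum_{P\in\Dd^b_j}\frac{\mu(P)}{\mu(P')}1_{P'}\otimes u1_{W_P}.
\]
Only finitely many terms are non-zero, so \eqref{stein} applies to them. The values of $f_j$ and $e_j$ are supported in the strip $C_0\delta^j<t\leq C_0\delta^{j-1}$. As these strips are disjoint, the signs $\varepsilon_j$ do not affect the $\gamma$-norms of the sums. Hence
\[
\Big\|\sum_je_j\Big\|_p\lesssim\Big\|\sum_jf_j\Big\|_p\leq\|\Ss_bu\|_p.
\]
The term of index $(b,c)$ above arises from $\sum_je_j(x)$ through the multiplier $\sum_P\frac{\mu(P')}{\mu(P)}1_{W_P}\lesssim\alpha^n$. It remains to sum over $b$ and $c$.
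\end{proof}
\end{theorem}

\subsection*{Truncation}
For an open set $E\subset M$ and $0<\sigma<1$, let $E^\sigma=\{\Mm1_E>\sigma\}$. The geometric hypothesis of \cite{K16} reads as follows.

\begin{cone*}
There are $\sigma\in(0,1)$ and $N_0$ such that, for every bounded open $E$ and every $x\in E$, the set $\Gamma(x)\setminus T(E^\sigma)$ is covered by at most $N_0$ cones $\Gamma(x')$ with $x'\notin E$.
\end{cone*}

We call $(M,X)$ \emph{admissible} if $X$ has the adapted Stein property or $M$ has the cone covering property. In the first case we fix $\sigma=c_1/2$, and in the second we take $\sigma$ from the definition. Admissibility enters the next two subsections only through the following lemma.

\begin{lemma}\label{truncation}
Let $(M,X)$ be admissible. Let $u\in\Kk$, $\lambda>0$ and $E=\{\Aa u>\lambda\}$. For every Borel set $S\subset M^+\setminus T(E^\sigma)$ and every $1\leq q<\infty$,
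\[
\|\Aa(u1_S)\|_q\lesssim_q\|\min(\Aa(u1_S),\lambda)\|_q.
\]
\begin{proof}
The set $E$ is bounded and open. Under the cone covering property, subadditivity gives $\Aa(u1_S)\leq N_0\lambda$ everywhere, as in \cite[Lemma 2]{K16}, and the claim follows.

Suppose that $X$ has the adapted Stein property. We may assume that $S$ is relatively compact. If $(y,t)\in S$, then $B(y,t)\not\subset E^\sigma$, and so $\mu(B(y,t)\cap E)\leq\sigma V(y,t)$. By \eqref{whitney}, no cube $P$ with $W_P\cap S\neq\emptyset$ is contained in $E$.

Fix $b$ and $x$, and consider the finitely many $P\in\Dd^b$ with $x\in P$ and $W_P\cap S\neq\emptyset$. If there are any, the smallest contains a point $x'\notin E$. Then all of them contain $x'$, and their sets $W_P$ lie in $\Gamma(x')$. Thus $\Ss_b(u1_S)(x)\leq\Aa u(x')\leq\lambda$. We have shown that $\Ss_b(u1_S)\leq\min(\Aa(u1_S),\lambda)$, and Theorem \ref{aperture} with $\alpha=1$ completes the proof.
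\end{proof}
\end{lemma}

We also need a form of Vitali's lemma (compare \cite[Section 4]{K14}).

\begin{lemma}\label{vitali}
If $O\subset M$ is open and $K\subset M^+$ is compact, then there are finitely many disjoint balls $B_i\subset O$ with $K\cap T(O)\subset\bigcup_i\widehat{5B_i}$.
\begin{proof}
From the balls $B(y,t)$ with $(y,t)\in K\cap T(O)$, select disjoint ones $B_i$ so that each $B(y,t)$ meets some $B_i$ with $t\leq2r_{B_i}$. Then $(y,t)\in\widehat{5B_i}$. The selected family is finite by doubling.
\end{proof}
\end{lemma}

Now fix $0<\tau<p<\infty$ and a non-zero $u\in\Kk$, and define
\[
g=\Mm((\Aa u)^\tau)^{1/\tau},\qquad O_k=\{g>2^k\},\qquad A_k=T(O_k)\setminus T(O_{k+1}),\qquad k\in\Z.
\]
The use of a maximal function of $\Aa u$ is suggested by the factorization of scalar tent spaces in \cite{CV}. The function $g$ is bounded, and it is bounded away from zero on bounded sets. Hence $u=\sum_ku1_{A_k}$ with finitely many non-zero terms. By the maximal theorem,
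\begin{equation}\label{levels}
\sum_k2^{kp}\mu(O_k)\lesssim\|u\|_{T^p(X)}^p.
\end{equation}

\begin{lemma}\label{layers}
Let $(M,X)$ be admissible.
\begin{enumerate}[\rm(a)]
\item If $O$ is open and $S\subset A_k\cap T(O)$ is Borel, then $\|u1_S\|_{T^q(X)}\lesssim_q2^k\mu(O)^{1/q}$ for $0<q<\infty$.
\item For every ball $B$ we have $\sum_{k:\,B\not\subset O_{k+1}}\mu(O_k\cap B)^{1/2}\lesssim\mu(B)^{1/2}$.
\end{enumerate}
\begin{proof}
(a) Put $\lambda=\sigma^{-1/\tau}2^{k+1}$ and $E=\{\Aa u>\lambda\}$. Then $\Mm1_E\leq\lambda^{-\tau}g^\tau$, so $E^\sigma\subset O_{k+1}$ and $S$ is disjoint from $T(E^\sigma)$. Since $\Aa(u1_S)$ vanishes outside $O$, Lemma \ref{truncation} gives the claim for $q\geq1$. H\"older's inequality gives it for $q<1$.

(b) Let $k_0$ be the least integer with $B\not\subset O_{k_0}$, and pick $z\in B\setminus O_{k_0}$. The sum runs over $k\geq k_0-1$. Each point of $O_k\cap B$ lies in a ball $B'$ with $\fint_{B'}(\Aa u)^\tau\D\mu>2^{k\tau}$. If $r_{B'}\geq r_B$, then $z\in3B'$, and doubling gives $2^k\lesssim2^{k_0}$. So for $k-k_0$ larger than a constant, all these balls have $r_{B'}<r_B$ and lie in $3B$. For such $k$ the weak type $(1,1)$ inequality gives
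\[
\mu(O_k\cap B)\lesssim2^{-k\tau}\int_{3B}(\Aa u)^\tau\D\mu\lesssim2^{-k\tau}g(z)^\tau\mu(B)\leq2^{(k_0-k)\tau}\mu(B).
\]
These terms sum geometrically, and the number of remaining terms is bounded.
\end{proof}
\end{lemma}

\subsection*{Atomic decomposition}

\begin{def*}
Let $0<p\leq1<q<\infty$. A \emph{$(p,q)$-atom} is an $a\in T^q(X)$ such that $a=a1_{\widehat B}$ and $\|a\|_{T^q(X)}\leq\mu(B)^{1/q-1/p}$ for some ball $B$.
\end{def*}

By H\"older's inequality such an atom has $\|a\|_{T^p(X)}\leq1$. The atoms of \cite{K16} correspond to $(p,q)=(1,2)$, with $T(B)$ in place of the smaller set $\widehat B$.

\begin{theorem}[Atomic decomposition]\label{atomic}
Let $(M,X)$ be admissible and let $0<p\leq1<q<\infty$. Every $u\in T^p(X)$ can be written as
\[
u=\sum_i\lambda_ia_i,\qquad\sum_i|\lambda_i|^p\eqsim\|u\|_{T^p(X)}^p,
\]
with $(p,q)$-atoms $a_i$ and convergence in $T^p(X)$. Moreover, $\lambda_ia_i=u1_{S_i}$ for pairwise disjoint, relatively compact sets $S_i$.
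\begin{proof}
Let first $u=u1_K\in\Kk$. Apply Lemma \ref{vitali} to each $O_k$. This splits $A_k\cap K$ into finitely many disjoint sets $S_{k,i}\subset\widehat{5B_{k,i}}$, where for fixed $k$ the balls $B_{k,i}\subset O_k$ are disjoint. By Lemma \ref{layers}(a), $u1_{S_{k,i}}$ is an atom multiplied by $\lambda_{k,i}=C2^k\mu(5B_{k,i})^{1/p}$. By \eqref{levels},
\[
\sum_{k,i}\lambda_{k,i}^p\lesssim\sum_k2^{kp}\mu(O_k)\lesssim\|u\|_{T^p(X)}^p.
\]
For general $u$, exhaust $M^+$ by compact sets $\emptyset=K_0\subset K_1\subset\cdots$ with $\|u1_{M^+\setminus K_j}\|_{T^p(X)}\leq2^{-j}\|u\|_{T^p(X)}$. Decompose each $u1_{K_{j+1}\setminus K_j}$ as above, intersecting the resulting sets with $K_{j+1}\setminus K_j$. The lower bound for $\sum|\lambda_i|^p$ follows from the $p$-triangle inequality.
\end{proof}
\end{theorem}

\begin{remark}
The proof of the duality $T^1(X)^*\simeq T^\infty(X^*)$ for UMD spaces in \cite[Theorem 5]{K16} uses the cone covering property only through the atomic decomposition. The duality therefore holds over every $M$.
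\end{remark}

\subsection*{Interpolation}
To reach $p=\infty$ without duality we use, for a fixed $0<\tau\leq1$, the Carleson functional
\[
\Cc u(x)=\sup_{B\ni x}\Big(\fint_B(\Aa^{r_B}u)^\tau\D\mu\Big)^{1/\tau}.
\]
The following inequality is due to \cite{CMS} for scalars and to \cite{HW} for UMD spaces on $\R^n$. Our proof uses truncation in place of a change of aperture, since the latter is not available for general $X$.

\begin{lemma}\label{carleson}
If $(M,X)$ is admissible and $0<p<\infty$, then $\|\Aa u\|_p\lesssim\|\Cc u\|_p$ for all $u\in\Kk$.
\begin{proof}
Let $u=u1_K$, $E=\{\Aa u>\lambda\}$ and $S=M^+\setminus T(E^\sigma)$. By Lemma \ref{vitali}, $K\setminus S$ is covered by sets $\widehat{B_i}$ with $\sum_i\mu(B_i)\lesssim\mu(E^\sigma)\lesssim\mu(E)$. Hence
\[
\Aa u\leq\Aa(u1_S)+\sum_i1_{B_i}\Aa^{r_{B_i}}u.
\]
Let $\Lambda,\eta>0$. On the set $\{\Cc u\leq\eta\lambda\}$ only those balls contribute for which $\fint_{B_i}(\Aa^{r_{B_i}}u)^\tau\D\mu\leq(\eta\lambda)^\tau$. Since $\tau\leq1$, the $\tau$th power of the sum over these balls has integral at most $C(\eta\lambda)^\tau\mu(E)$. Together with Lemma \ref{truncation} for $q=p+1$, this gives
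\[
\mu(\Aa u>2\Lambda\lambda)\leq\mu(\Cc u>\eta\lambda)+\frac{C}{(\Lambda\lambda)^q}\|\min(\Aa u,\lambda)\|_q^q+C\Big(\frac\eta\Lambda\Big)^\tau\mu(\Aa u>\lambda).
\]
Integration against $p\lambda^{p-1}\D\lambda$ yields
\[
(2\Lambda)^{-p}\|\Aa u\|_p^p\leq\eta^{-p}\|\Cc u\|_p^p+C\big(\Lambda^{-p-1}+(\eta/\Lambda)^\tau\big)\|\Aa u\|_p^p.
\]
Choose first $\Lambda$ large and then $\eta$ small, and absorb the last term, which is finite.
\end{proof}
\end{lemma}

Let $0<p_0<p_1\leq\infty$. By an \emph{elementary family} we mean a finite sum $\Upsilon(\zeta)=\sum_i\varphi_i(\zeta)u_i$, where $u_i\in T^{p_0}(X)\cap T^{p_1}(X)$ and the scalar functions $\varphi_i$ are bounded and continuous on $\{0\leq\operatorname{Re}\zeta\leq1\}$ and analytic inside. Put
\[
\|\Upsilon\|=\max_{j=0,1}\sup_{s\in\R}\|\Upsilon(j+is)\|_{T^{p_j}(X)}.
\]
For $p_0\geq1$ the notation $[\cdot,\cdot]_\theta$ refers to Calder\'on's method \cite[Chapter 4]{BL}. For $p_0<1$ it denotes the completion of the intersection in the quasi-norm $\|u\|_\theta=\inf\{\|\Upsilon\|:\Upsilon(\theta)=u\}$, taken over elementary families.

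\begin{theorem}[Complex interpolation]\label{interpolation}
Let $(M,X)$ be admissible, $0<p_0<p_1\leq\infty$ and $0<\theta<1$. Then
\[
[T^{p_0}(X),T^{p_1}(X)]_\theta=T^p(X),\qquad\text{where}\quad\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}.
\]
\begin{proof}
We prove two statements.
\begin{enumerate}[(I)]
\item Every elementary family satisfies $\|\Upsilon(\theta)\|_{T^p(X)}\lesssim\|\Upsilon\|$.
\item Every $u\in\Kk$ equals $\Upsilon(\theta)$ for an elementary family with $\|\Upsilon\|\lesssim\|u\|_{T^p(X)}$.
\end{enumerate}
For $p_0\geq1$ they imply the theorem, because elementary families vanishing at infinity are dense in Calder\'on's space \cite[Lemma 4.2.3]{BL} and $\Kk$ is dense in $T^p(X)$. For $p_0<1$ note in addition that $\Kk$ is $\|\cdot\|_\theta$-dense in the intersection, since $\|v\|_\theta\leq\|v\|_{T^{p_0}(X)}^{1-\theta}\|v\|_{T^{p_1}(X)}^\theta$ applies to $v=u1_{M^+\setminus K}$. Throughout, $\tau=\frac12\min(1,p_0)$.

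\emph{Proof of} (I). Let $\|\Upsilon\|\leq1$ and $u=\Upsilon(\theta)$. For $0<r\leq\infty$, where $\Aa^\infty=\Aa$, the function $\zeta\mapsto\log\Aa^r\Upsilon(\zeta)(x)$ is subharmonic and bounded above. By the Poisson representation and Jensen's inequality there are probability measures $\nu_0,\nu_1$ on $\R$, depending only on $\theta$, such that
\[
\Aa^ru\leq(\Phi_0^r)^{1-\theta}(\Phi_1^r)^\theta,\qquad\Phi^r_j=\Big(\int_\R\big(\Aa^r\Upsilon(j+is)\big)^\tau\D\nu_j(s)\Big)^{1/\tau}.
\]
Jensen's inequality also gives $\|\Phi_j^\infty\|_{p_j}\leq1$ when $p_j<\infty$. For $p_1<\infty$, (I) is now H\"older's inequality.

If $p_1=\infty$, then $\fint_B(\Phi_1^{r_B})^\tau\D\mu\leq1$ for every ball. H\"older's inequality on $B$ gives
\[
\Cc u\leq\Mm\big((\Phi_0^\infty)^\tau\big)^{(1-\theta)/\tau}.
\]
Since $p(1-\theta)=p_0>\tau$, it follows that $\|\Cc u\|_p\lesssim1$. Apply Lemma \ref{carleson} to $u1_K$ and let $K$ exhaust $M^+$.

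\emph{Proof of} (II). Let $\|u\|_{T^p(X)}=1$. Following \cite[Lemma 5]{CMS} and \cite[Theorem 6]{K16}, but with our sets $A_k$, put
\[
\Upsilon(\zeta)=\sum_k2^{k(\upsilon(\zeta)p-1)}u1_{A_k},\qquad\upsilon(\zeta)=\frac{1-\zeta}{p_0}+\frac\zeta{p_1}.
\]
This is an elementary family with $\Upsilon(\theta)=u$. The function $\phi_k=2^{-k}\Aa(u1_{A_k})$ vanishes outside $O_k$.

Suppose that $\operatorname{Re}\zeta=j$ and $q=p_j<\infty$. On $O_l\setminus O_{l+1}$ we have
\[
(\Aa\Upsilon(\zeta))^q\leq\Big(\sum_{k\leq l}2^{kp/q}\phi_k\Big)^q\lesssim\sum_{k\leq l}2^{kp}2^{(l-k)p/4}\phi_k^q.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{layers}(a) with exponent $2q$,
\[
\int_{O_l}\phi_k^q\D\mu\lesssim\mu(O_l)^{1/2}\mu(O_k)^{1/2}.
\]
With $\beta_k=(2^{kp}\mu(O_k))^{1/2}$ we obtain from \eqref{levels} that
\[
\|\Upsilon(\zeta)\|_{T^q(X)}^q\lesssim\sum_l\sum_{k\leq l}2^{-(l-k)p/4}\beta_k\beta_l\lesssim\sum_k\beta_k^2\lesssim1.
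\]

Suppose finally that $\operatorname{Re}\zeta=1$ and $p_1=\infty$, so that the coefficients have modulus $2^{-k}$. For a ball $B$ and $x\in B$ we have $\Gamma^{r_B}(x)\subset T(3B)$. The set $A_k\cap T(3B)$ lies in $T(O_k\cap3B)$, and it is empty if $3B\subset O_{k+1}$. The two parts of Lemma \ref{layers} therefore give
\[
\|\Aa^{r_B}\Upsilon(\zeta)\|_{L^2(B)}\leq\sum_k2^{-k}\|u1_{A_k\cap T(3B)}\|_{T^2(X)}\lesssim\sum_{k:\,3B\not\subset O_{k+1}}\mu(O_k\cap3B)^{1/2}\lesssim\mu(B)^{1/2}.
\]
Hence $\|\Upsilon(\zeta)\|_{T^\infty(X)}\lesssim1$.
\end{proof}
\end{theorem}

\subsection*{Necessity of the adapted Stein property}
Let $\rho(x,y)$ be the measure of the smallest cylinder containing the distinct points $x,y\in\Sigma$. This is an ultrametric, which we now perturb.

Choose pairwise disjoint cylinders $C_{\ell,m}$ for $\ell,m\geq1$. If $C=C_{\ell,m}$ has generation $c$, put
\[
E_C=\{x\in C:x_{c+\ell+1}=\dots=x_{c+\ell+m}=0\},\qquad\eta_C=2^{-(c+\ell+m)}.
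\]
Define $d(x,y)=\rho(x,y)+\eta_C$ if $x,y\in C\setminus E_C$ and $\rho(x,y)>\eta_C$ for one of these cylinders. In all other cases let $d(x,y)=\rho(x,y)$. Then $\rho\leq d\leq\frac32\rho$.

The inequality $d(x,y)\leq d(x,z)+d(z,y)$ needs checking only when $d(x,y)=\rho(x,y)+\eta_C$. By symmetry we may assume that $\rho(z,y)\geq\rho(x,y)$. If $\rho(x,z)\geq\eta_C$, the inequality is clear. Otherwise $z$ shares its first $c+\ell+m$ digits with $x$. Then $z\in C\setminus E_C$, and $d(z,y)=\rho(z,y)+\eta_C\geq d(x,y)$.

Thus $M_0=(\Sigma,d,|\cdot|)$ is a compact Ahlfors $1$-regular metric measure space.

\begin{theorem}\label{necessity}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X$ has the adapted Stein property.
\item Over $M_0$ we have $[T^{p_0}(X),T^{p_1}(X)]_\theta=T^p(X)$ for some $1\leq p_0<p_1<\infty$ and $0<\theta<1$, with $p$ as in Theorem \ref{interpolation}.
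\item Over $M_0$, every $u\in T^1(X)$ is a $T^1(X)$-convergent sum $\sum_i\lambda_ia_i$ with $\sum_i|\lambda_i|\lesssim\|u\|_{T^1(X)}$, where $a_i=a_i1_{T(B_i)}$ and $\|a_i\|_{T^2(X)}\leq|B_i|^{-1/2}$ for balls $B_i$.
\item Over $\R$ we have $\|\Aa_4u\|_p\lesssim\|\Aa u\|_p$ on $\Kk$ for some $1\leq p<\infty$.
\end{enumerate}
\begin{proof}
By Theorems \ref{aperture}, \ref{atomic} and \ref{interpolation}, (i) implies the other statements. For the converse we verify Proposition \ref{equivalence}(ii).

Fix $C=C_{\ell,m}$ and write $E=E_C$, $\eta=\eta_C$ and $\epsilon=2^{-m}$. Identify $C$ with $\Sigma$ by deleting the first $c$ digits. Let $I$ run through the subcylinders of $C$ of generation less than $c+\ell$. The sets
\[
W_I=(I_-\setminus E)\times(|I|,|I|+\eta)
\]
are disjoint and have finite positive measure. Let $(y,t)\in W_I$. Then $d(x,y)\leq\frac34|I|$ for $x\in I_-$, and $d(x,y)\geq2|I|$ for $x\notin I$. For $x\in I_+$ the distance is $|I|$ if $x\in E$, and $|I|+\eta$ otherwise. Therefore
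\begin{equation}\label{balls}
B(y,t)=I_-\cup(I_+\cap E),\qquad(y,t)\in W_I.
\end{equation}

Let $h_I$ be the $L^2(M^+)$-normalized indicator of $W_I$. For $v\in T^s(X)$ put $\xi_I=vh_I$, and define the linear map
\[
Rv(x)=\sum_{I\ni x}\gamma_I\xi_I,\qquad x\in C.
\]
Its values are square-integrable $X$-valued random variables, of norm $F_\xi(x)$. By \eqref{balls}, $\Aa v\geq G_\xi$ on $C$ and $\Aa v\geq F_\xi$ on $E$. The function $F_\xi$ is constant on cylinders of generation $c+\ell$, and $E$ occupies the fraction $\epsilon$ of each such cylinder in $C$. Hence
\begin{equation}\label{R}
\|Rv\|_s\leq\min\big(\kappa_s(\ell),\epsilon^{-1/s}\big)\|v\|_{T^s(X)},\qquad1\leq s<\infty.
\end{equation}
Conversely, given any $\xi$, the operator $u=\sum_Ih_I\otimes\xi_I$ has $\Aa u=1_{C\setminus E}G_\xi+1_EF_\xi$. So
\begin{equation}\label{test}
\|Ru\|_p=\|F_\xi\|_p,\qquad\|u\|_{T^p(X)}\leq\|G_\xi\|_p+\epsilon^{1/p}\|F_\xi\|_p.
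\end{equation}

Assume (ii), and write $\kappa=\kappa_p(\ell)$. We interpolate $R$, using the first bound in \eqref{R} at $p_0$ and the second at $p_1$. By Lemma \ref{extrapolation} and \eqref{test},
\[
\|F_\xi\|_p\lesssim\kappa^{1-\theta}\epsilon^{-\theta/p_1}\big(1+\epsilon^{1/p}\kappa\big)\|G_\xi\|_p,
\]
uniformly in $\ell$, $m$ and $\xi$. Choose $m$ so that $\epsilon^{-1/p}\eqsim\kappa$ and take the supremum over $\xi$. This gives $\kappa\lesssim\kappa^{1-\theta+\theta p/p_1}$. Since $p<p_1$, the number $\kappa$ is bounded independently of $\ell$.

Assume (iii), and let $a$ be an atom in $T(B)$. If $ah_I\neq0$, then $W_I$ meets $T(B)$, and $I_-\subset B$ by \eqref{balls}. Considering the maximal such $I$, we see that $Ra$ is supported in a set of measure at most $2|B|$. By \eqref{R},
\[
\|Ra\|_1\leq(2|B|)^{1/2}\|Ra\|_2\leq(2/\epsilon)^{1/2}.
\]
Decomposing the operator $u$ in \eqref{test} into atoms, we get
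\[
\|F_\xi\|_1\lesssim\epsilon^{-1/2}\|G_\xi\|_1+\epsilon^{1/2}\|F_\xi\|_1.
\]
For a large $m$, chosen independently of $\ell$, the last term is absorbed.

Assume (iv), and identify cylinders with the dyadic subintervals of $[0,1)$. Let $y_I$ be the centre of $I_-$. Take for $W_I$ disjoint neighbourhoods of the points $(y_I,|I|/5)$, so small that $B(y,t)\subset I_-$ and $I\subset B(y,4t)$ for $(y,t)\in W_I$. With $u$ as before, $\Aa u\leq1_{[0,1)}G_\xi$ and $\Aa_4u\geq1_{[0,1)}F_\xi$. Hence $\kappa_p(\ell)\lesssim1$.
\end{proof}
\end{theorem}

\subsection*{Integral operators on tent spaces}
Let $Su(\cdot,t)=\int_0^\infty\mathsf K(t,s)u(\cdot,s)\Ds$, where the operator-valued kernel satisfies
\begin{equation}\label{OD}
\|1_{E'}\mathsf K(t,s)(1_Ef)\|_2\lesssim\min\Big(\frac{t^a}{s^a},\frac{s^b}{t^b}\Big)\Big(1+\frac{d(E,E')}{\max(t,s)}\Big)^{-c}\|1_Ef\|_2
\end{equation}
for measurable $E,E'\subset M$ and $f\in L^2(M)$, with $a,b>n$ and $c>3n/2$.

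\begin{prop}\label{intop}
If $X$ has the adapted Stein property, then $S$ is bounded on $T^p(X)$ for $1\leq p<\infty$.
\begin{proof}
For $u\in L^2_c(M^+)\otimes X$ one has the pointwise bound
\[
\Aa(Su)\lesssim\sum_{k,m\geq0}2^{-k(c-n/2)}2^{-mb}\Aa_{2^{k+m+2}}u.
\]
This is the content of estimates (2) and (3) in the proof of \cite[Theorem 8]{K16}. They are derived there from scalar estimates by covariance domination, using neither UMD nor the cone covering property. By Theorem \ref{aperture} the series converges in $L^p$, with norm at most $C\|\Aa u\|_p$.
\end{proof}
\end{prop}

If $u\in T^2\otimes X$ belongs to $T^p(X)$, then $u1_K\to u$ both in $T^p(X)$ and coordinatewise in the scalar space $T^2$. So the extension of $S$ agrees on such $u$ with the tensor extension of the scalar operator.

\section{Hardy spaces}

Let $M$ be any space as in Section 3. Let $L$ be a non-negative self-adjoint operator on $L^2(M)$ such that, for some $c>0$,
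\[
\|1_{E'}e^{-tL}(1_Ef)\|_2\lesssim\exp\Big(-\frac{d(E,E')^2}{ct}\Big)\|1_Ef\|_2
\]
for all $t>0$, measurable $E,E'\subset M$ and $f\in L^2(M)$. Its domain and range are $\dom(L)$ and $\ran(L)$.

\subsection{Definition and basic properties}
For a positive integer $N$ put
\[
Q_Nf(\cdot,t)=(t^2L)^Ne^{-t^2L}f,\qquad\pi_Nu=\int_0^\infty(t^2L)^Ne^{-t^2L}u(\cdot,t)\Dt.
\]

\begin{def*}
For $1\leq p<\infty$, the space $H^p_{L,N}(X)$ is the completion of
\[
\{f\in\overline{\ran(L)}\otimes X:Q_Nf\in T^p(X)\}
\]
in the norm $\|Q_Nf\|_{T^p(X)}$. We identify it with a closed subspace of $T^p(X)$ by means of $Q_N$.
\end{def*}

We recall some scalar facts from \cite[Section 4]{K16} and \cite{HLMMY}. There are operators $\Phi_t$, given by the functional calculus of $L$, such that each family $((t^2L)^k\Phi_t)_{t>0}$, $k\geq0$, is bounded on $L^2(M)$ and
\begin{equation}\label{speed}
1_{E'}(t^2L)^k\Phi_t1_E=0\quad\text{whenever }t\leq d(E,E').
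\end{equation}
Define $\widetilde Q_N$ and $\widetilde\pi_N$ by replacing $e^{-t^2L}$ with $\Phi_t$. Then the following hold.
\begin{itemize}
\item $Q_N,\widetilde Q_N:L^2\to T^2$ and $\pi_N,\widetilde\pi_N:T^2\to\overline{\ran(L)}$ are bounded.
\item Each of $\pi_NQ_N$, $\pi_N\widetilde Q_N$ and $\widetilde\pi_{N'}Q_N$ is a non-zero multiple of the identity on $\overline{\ran(L)}$.
\item If $N,N'>n/2$, the kernels of $Q_N\phi(L)\pi_{N'}$, $\widetilde Q_N\pi_N$ and $Q_N\widetilde\pi_N$ satisfy \eqref{OD}. Here $\phi$ is bounded and holomorphic in a sector around the positive axis, and the first constant is proportional to $\|\phi\|_\infty$. See \cite[Lemma 10 and the proof of Proposition 15]{K16}.
\end{itemize}
With Proposition \ref{intop} and Theorem \ref{interpolation} in hand, the next result follows by the arguments of \cite{HVNP,K16}.

\begin{theorem}\label{hardy}
Suppose that $X$ has the adapted Stein property, and let $1\leq p<\infty$.
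\begin{enumerate}[\rm(a)]
\item The spaces $H^p_{L,N}(X)$ with $N>n/2$ coincide; we denote them by $H^p_L(X)$.
\item For $\phi$ bounded and holomorphic in a sector of any angle, $\|\phi(L)f\|_{H^p_L(X)}\lesssim\|\phi\|_\infty\|f\|_{H^p_L(X)}$.
\item For $N>n/2$, the maps $\widetilde Q_N:H^p_L(X)\to T^p(X)$ and $\widetilde\pi_N:T^p(X)\to H^p_L(X)$ are bounded.
\item For $1\leq p_0<p_1<\infty$ and $1/p=(1-\theta)/p_0+\theta/p_1$, we have $[H^{p_0}_L(X),H^{p_1}_L(X)]_\theta=H^p_L(X)$.
\end{enumerate}
\begin{proof}
Up to constants, $Q_N\phi(L)f=(Q_N\phi(L)\pi_{N'})Q_{N'}f$ and $\widetilde Q_Nf=(\widetilde Q_N\pi_N)Q_Nf$. Proposition \ref{intop}, applied to these two operators and to $Q_N\widetilde\pi_N$, gives (a), (b) and (c). A multiple of $Q_N\pi_N$ is a bounded projection of $T^p(X)$ onto $H^p_L(X)$, simultaneously for all $1\leq p<\infty$. So (d) follows from Theorem \ref{interpolation} by interpolation of complemented subspaces.
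\end{proof}
\end{theorem}

\subsection{Atoms}
We keep the notion of atom from \cite{K16}. For $f\in L^2(M)\otimes X$, the quantity $\|f\|_{H^2_L(X)}$ is that of the projection of $f$ onto $\overline{\ran(L)}\otimes X$.

\begin{def*}
An \emph{$L$-atom of order $K$} is a function $m=L^K\widetilde m$, with $\widetilde m\in\dom(L^K)\otimes X$, that vanishes outside a ball $B$ and satisfies
\[
\|(r_B^2L)^k\widetilde m\|_{H^2_L(X)}\leq r_B^{2K}\mu(B)^{-1/2},\qquad k=0,\dots,K.
\]
\end{def*}

\begin{theorem}\label{hardyatoms}
Suppose that $X$ has the adapted Stein property, and let $K>n/4$ be an integer.
\begin{enumerate}[\rm(a)]
\item Every $L$-atom $m$ of order $K$ belongs to $H^1_L(X)$, and $\|m\|_{H^1_L(X)}\lesssim1$.
\item Every $f\in H^1_L(X)$ is a sum $\sum_i\lambda_im_i$, convergent in $H^1_L(X)$, of $L$-atoms of order $K$ with $\sum_i|\lambda_i|\eqsim\|f\|_{H^1_L(X)}$. If $f\in\overline{\ran(L)}\otimes X$, the sum can be chosen to converge in $L^2(M;X)$ as well.
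\end{enumerate}
\begin{proof}
Fix $N>n/2$.

(a) Let $r=r_B$ and write $\widetilde Q_Nm=\sum_{j\geq0}v_j$. Here $v_0$ is the restriction to $t<r$, and $v_j$ is the restriction to $2^{j-1}r\leq t<2^jr$. By \eqref{speed}, $\Aa v_j$ vanishes outside $2^{j+2}B$. Since $\widetilde Q_Nm=t^{-2K}\widetilde Q_{N+K}\widetilde m$, Theorem \ref{hardy}(c) gives
\[
\|v_0\|_{T^2(X)}\lesssim\|m\|_{H^2_L(X)},\qquad\|v_j\|_{T^2(X)}\lesssim(2^jr)^{-2K}\|\widetilde m\|_{H^2_L(X)}.
\]
Thus $\|v_j\|_{T^2(X)}\lesssim2^{-2jK}\mu(B)^{-1/2}$ for all $j\geq0$. By the Cauchy--Schwarz inequality,
\[
\|\widetilde Q_Nm\|_{T^1(X)}\lesssim\sum_j2^{j(n/2-2K)}\lesssim1.
\]
Finally, $Q_Nm$ is a multiple of $(Q_N\pi_N)\widetilde Q_Nm$, and $Q_N\pi_N$ is bounded on $T^1(X)$.

(b) Every element of $H^1_L(X)$ is an absolutely convergent sum of elements of $\overline{\ran(L)}\otimes X$, with control of the norms. So let $f$ belong to the latter space. By Theorem \ref{atomic}, $Q_Nf=\sum_i\lambda_ia_i$ with $(1,2)$-atoms $a_i\in L^2_c(M^+)\otimes X$. The terms are restrictions of $Q_Nf$ to disjoint sets, so the series also converges coordinatewise in $T^2$. Hence
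\[
f=c\sum_i\lambda_i\widetilde\pi_{N+K}a_i
\]
both in $H^1_L(X)$ and in $L^2(M;X)$.

Let $a=a_i$ be supported in $\widehat B$, and let $r=r_B$. By \eqref{speed}, $\widetilde\pi_{N+K}a$ vanishes outside $2B$. It equals $L^K\widetilde m$ for $\widetilde m=\widetilde\pi_N(t^{2K}a)$, and
\[
(r^2L)^k\widetilde m=r^{2K}\,\widetilde\pi_{N+k}\big((t/r)^{2(K-k)}a\big),\qquad0\leq k\leq K.
\]
Since $t<r$ on $\widehat B$, Theorem \ref{hardy}(c) bounds the $H^2_L(X)$-norm of this function by $Cr^{2K}\mu(B)^{-1/2}$. So $\widetilde\pi_{N+K}a$ is a bounded multiple of an $L$-atom associated with $2B$. The lower bound for $\sum|\lambda_i|$ follows from (a).
\end{proof}
\end{theorem}

\subsection{Dependence on the order}
The hypothesis of Theorem \ref{hardy} cannot be weakened, even over spaces with the cone covering property.

\begin{theorem}\label{hardynecessity}
There are a compact doubling space $M_1$, with $n=1$ and the cone covering property, and an operator $L$ on $L^2(M_1)$ as above, with the following property. If $\|f\|_{H^p_{L,N'}(X)}\lesssim\|f\|_{H^p_{L,N}(X)}$ for some $1\leq N<N'$ and $1\leq p<\infty$, then $X$ has the adapted Stein property.
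\begin{proof}
Let $r_j=2^{-j^2}$. Let $M_1$ be $\Sigma$ with its uniform measure and the ultrametric $d(x,y)=r_j$, where $j$ is the generation of the smallest cylinder containing $x$ and $y$. For $r_j<t\leq r_{j-1}$, where $r_{-1}=\infty$, the balls of radius $t$ are the cylinders of generation $j$. They have measure $V(t)=2^{-j}$. Since $r_{j-1}\geq2^jr_j$, the space is doubling with $n=1$. The cone covering property holds with one cone, whose vertex is a point outside $E$ in the smallest cylinder around $x$ not contained in $E$.

For all cylinders $I$ and integers $R\geq1$ choose pairwise disjoint sets $S_{I,R}\subset I_-$ of positive measure. This can be done inductively with closed nowhere dense sets. Let $L$ be multiplication by the function that equals $(R/r_j)^2$ on $S_{I,R}$, where $j$ is the generation of $I$, and equals $1$ elsewhere. The off-diagonal estimates are trivial for $L$.

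Given $\xi$ and $R$, put $f=\sum_I(|I|/|S_{I,R}|)^{1/2}1_{S_{I,R}}\otimes\xi_I$. The terms of $Q_Nf$ have disjoint supports, so $\Aa Q_Nf(x)^2=\E\|\sum_I\gamma_Iw_I(x)\xi_I\|^2$, where
\[
w_I(x)^2=\fint_{S_{I,R}}\int_{d(x,y)}^\infty\psi(Rt/r_j)^2\,\frac{2^{-j}}{V(t)}\Dt\D y,\qquad\psi(s)=s^{2N}e^{-s^2}.
\]
Let $\omega_N(R)=R^{2N-1}e^{-R^2}$. The integrals of $\psi(s)^2\D s/s$ over $(R,2R)$ and over $(R,\infty)$ are both comparable to $\omega_N(R)^2$. The ratio $2^{-j}/V(t)$ equals $1$ for $r_j<t\leq2r_j$, is at most $1$ for $t>r_j$, and is at most $Cr_j/t$ for $t\leq r_j$. Therefore
\begin{align*}
w_I&\gtrsim\omega_N(R)\quad\text{on }I,& w_I&\lesssim\omega_N(R)\quad\text{on }I_+,\\
w_I&\leq C_R\quad\text{on }I_-,& w_I&\lesssim\omega_N(2^jR)\quad\text{outside }I.
\end{align*}
There are $2^j$ cylinders of generation $j$, and each has $\|\xi_I\|\leq2^j\|F_\xi\|_p$. Moreover, $\sum_{j\geq1}4^j\omega_N(2^jR)\lesssim\omega_N(R)$ uniformly in $R\geq1$. We use the lower bound for $N'$ and the three upper bounds for $N$:
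\[
\omega_{N'}(R)\|F_\xi\|_p\lesssim\|Q_{N'}f\|_{T^p(X)}\lesssim\|Q_Nf\|_{T^p(X)}\lesssim C_R\|G_\xi\|_p+\omega_N(R)\|F_\xi\|_p.
\]
The implied constants do not depend on $R$ or $\xi$. Since $\omega_{N'}(R)/\omega_N(R)=R^{2(N'-N)}$, the last term is absorbed for one large $R$. Proposition \ref{equivalence} completes the proof.
\end{proof}
\end{theorem}

\begin{appendix}

\section{A uniformly convex space without the adapted Stein property}

The first superreflexive lattices without UMD were found by Bourgain \cite{BOURGAIN83}. We use the iterated mixed-norm spaces of Qiu \cite{QIU}, which are known to fail the full Stein inequality (see \cite{JVN2}). A direct computation shows that they fail the adapted one as well.

\begin{prop}
There is a uniformly convex Banach lattice of type $2$ that lacks the adapted Stein property.
\begin{proof}
Fix $2<q<\infty$. Let $X_\ell$ be the space of functions $\phi$ on $\Sigma$ that depend on the first $2\ell$ digits. For $I$ of generation $2\ell$, let $\|\phi\|_I$ be the value of $|\phi|$ on $I$. For older cylinders put
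\[
\|\phi\|_I=\big(\|\phi\|_{I_-}^s+\|\phi\|_{I_+}^s\big)^{1/s},
\]
where $s=q$ in even generations and $s=2$ in odd ones. Equip $X_\ell$ with the norm $\|\cdot\|_\Sigma$, and let $X$ be the $\ell^2$-sum of these spaces. It is $2$-convex and $q$-concave with constants one. Hence it is uniformly convex and has type $2$, and its Gaussian sums are comparable to lattice square functions; see \cite[Sections 1.d and 1.f]{LT} and \cite[Chapter 7]{HNVW2}.

In $X_\ell$ take $\xi_I=1_{I_+}/\|1_{I_+}\|_\Sigma$ for $I$ of even generation less than $2\ell$, and $\xi_I=0$ otherwise. Below, $I$ ranges over these even generations. Fix $x\in\Sigma$. The vectors $\xi_I$ with $x\in I_-$ have disjoint supports. Following the branch of $x$ upwards, each of them enters the norm at the node $I$, where $s=q$. So $G_\xi(x)\lesssim\ell^{1/q}$.

If $x\in I_+$, let $J_I$ be the half of $I_+$ that does not contain $x$. The vectors $1_{J_I}\xi_I$ have disjoint supports and norm $2^{-1/2}$. Each of them enters the norm at the node $I_+$, where $s=2$. So
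\[
F_\xi(x)\gtrsim\Big\|\sum_{I:\,x\in I_+}1_{J_I}\xi_I\Big\|_\Sigma=\Big(\tfrac12\#\{I:x\in I_+\}\Big)^{1/2},
\]
and $\|F_\xi\|_2\gtrsim\ell^{1/2}$. Thus $\kappa_2(2\ell)\gtrsim\ell^{1/2-1/q}$ is unbounded.
\end{proof}
\end{prop}

\end{appendix}

\begin{thebibliography}{99}

\bibitem{AMENTA}
A.~Amenta. Tent spaces over metric measure spaces under doubling and related assumptions. \emph{Oper. Theory Adv. Appl.}, 240:1--29, 2014.

\bibitem{AK}
A.~Amenta and M.~Kemppainen. Non-uniformly local tent spaces. \emph{Publ. Mat.}, 59(1):245--270, 2015.

\bibitem{AMR}
P.~Auscher, A.~McIntosh, and E.~Russ. Hardy spaces of differential forms on Riemannian manifolds. \emph{J. Geom. Anal.}, 18(1):192--248, 2008.

\bibitem{BL}
J.~Bergh and J.~L\"ofstr\"om. \emph{Interpolation spaces. An introduction}. Springer, 1976.

\bibitem{BOURGAIN83}
J.~Bourgain. Some remarks on Banach spaces in which martingale difference sequences are unconditional. \emph{Ark. Mat.}, 21(2):163--168, 1983.

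\bibitem{BOURGAIN86}
J.~Bourgain. Vector-valued singular integrals and the $H^1$-BMO duality. In \emph{Probability theory and harmonic analysis}, pages 1--19. Dekker, 1986.

\bibitem{BURKHOLDER}
D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1:19--42, 1973.

\bibitem{CV}
W.~S. Cohn and I.~E. Verbitsky. Factorization of tent spaces and Hankel operators. \emph{J. Funct. Anal.}, 175(2):308--329, 2000.

\bibitem{CMS}
R.~R. Coifman, Y.~Meyer, and E.~M. Stein. Some new function spaces and their applications to harmonic analysis. \emph{J. Funct. Anal.}, 62(2):304--335, 1985.

\bibitem{HTV}
E.~Harboure, J.~L. Torrea, and B.~E. Viviani. A vector-valued approach to tent spaces. \emph{J. Analyse Math.}, 56:125--140, 1991.

\bibitem{HLMMY}
S.~Hofmann, G.~Lu, D.~Mitrea, M.~Mitrea, and L.~Yan. Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates. \emph{Mem. Amer. Math. Soc.}, 214(1007), 2011.

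\bibitem{HXZ}
G.~Hong, Z.~Xu, and H.~Zhang. Best constants in the vector-valued Littlewood--Paley--Stein theory. arXiv:2401.13932.

\bibitem{HK}
T.~Hyt\"onen and A.~Kairema. Systems of dyadic cubes in a doubling metric space. \emph{Colloq. Math.}, 126(1):1--33, 2012.

\bibitem{HVNP}
T.~Hyt\"onen, J.~van Neerven, and P.~Portal. Conical square function estimates in UMD Banach spaces and applications to $H^\infty$-functional calculi. \emph{J. Anal. Math.}, 106:317--351, 2008.

\bibitem{HNVW1}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis. \emph{Analysis in Banach spaces. Vol. I}. Springer, 2016.

\bibitem{HNVW2}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis. \emph{Analysis in Banach spaces. Vol. II}. Springer, 2017.

\bibitem{HW}
T.~Hyt\"onen and L.~Weis. The Banach space-valued BMO, Carleson's condition, and paraproducts. \emph{J. Fourier Anal. Appl.}, 16(4):495--513, 2010.

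\bibitem{K14}
M.~Kemppainen. The vector-valued tent spaces $T^1$ and $T^\infty$. \emph{J. Aust. Math. Soc.}, 97(1):107--126, 2014.

\bibitem{K16}
M.~Kemppainen. On vector-valued tent spaces and Hardy spaces associated with non-negative self-adjoint operators. \emph{Glasg. Math. J.}, 58(3):689--716, 2016. Numbering as in arXiv:1402.2886.

\bibitem{LEPINGLE}
D.~L\'epingle. Une in\'egalit\'e de martingales. In \emph{S\'eminaire de Probabilit\'es XII}, Lecture Notes in Math. 649, pages 134--137. Springer, 1978.

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri. \emph{Classical Banach spaces II}. Springer, 1979.

\bibitem{MCCONNELL}
T.~R. McConnell. Decoupling and stochastic integration in UMD Banach spaces. \emph{Probab. Math. Statist.}, 10(2):283--295, 1989.

\bibitem{JVN1}
J.~van Neerven. The vector-valued Stein inequality and dimension-free $R$-sectoriality. arXiv:2611.12645.

\bibitem{JVN2}
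J.~van Neerven. Bourgain's vector-valued Stein inequality implies superreflexivity. arXiv:2611.21025.

\bibitem{QIU}
Y.~Qiu. On the UMD constants for a class of iterated $L_p(L_q)$ spaces. \emph{J. Funct. Anal.}, 263(8):2409--2429, 2012.

\bibitem{RUSS}
E.~Russ. The atomic decomposition for tent spaces on spaces of homogeneous type. \emph{Proc. Centre Math. Appl. Austral. Nat. Univ.}, 42:125--135, 2007.

\end{thebibliography}

\end{document}
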